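\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\tO}{\widetilde{\mathrm{O}}^+}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ee}{\mathbf e}
\newenvironment{psmallmatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

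\begin{document}

\title{Theta series and sixteen modular projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Williams found $16$ arithmetic reflection groups on type IV domains whose algebras of modular forms are free and whose modular varieties compactify to $\PP^3$ or $\PP^4$. We give an elementary proof of their theorem which uses no Borcherds products, no Jacobians and no computer calculations. Two of the algebras are determined from the leading terms of five theta series. The other fourteen follow by restricting to mirrors, extracting square roots and taking invariants of sign changes.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof that certain orthogonal modular varieties are projective spaces. An arithmetic subgroup $\Gamma$ of $\Orth^+(n,2)$, $n\ge 3$, acts on a symmetric domain $\cD$ of type IV and dimension $n$. Its modular forms make up a finitely generated graded algebra $M_*(\Gamma)$, and $\Proj M_*(\Gamma)$ is the Satake--Baily--Borel compactification $(\cD/\Gamma)^*$ of the quotient \cite{BB66}. This compactification is $\PP^n(\CC)$ whenever $M_*(\Gamma)$ is a polynomial ring on generators of equal weight. The same holds for the weights $1,2,\dots,2$, because the forms of even weight are then freely generated in weight two.

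The first examples were found one at a time. Runge \cite{Run93} and Perna \cite{Per16} obtained $\PP^3$ from Siegel modular forms of degree two. Hermitian modular forms lead to $\PP^4$, as shown by Matsumoto \cite{Mat93} and Hermann \cite{Her95} over the Gaussian integers and by Freitag and Salvati Manni \cite{FM06} over the Eisenstein integers. Wang and Williams \cite{WW} placed these four groups in a list of sixteen, attached to seven lattices. We keep their names for the groups and give the definitions, in terms of the lattices alone, in \S\S\ref{sec:three}--\ref{sec:last}.

\begin{theorem}[Wang--Williams]\label{th:main}
Each of the sixteen reflection groups $\Gamma$ in Table \ref{tab} has finite index in the orthogonal group of its lattice, and its algebra of modular forms is freely generated by forms of the weights listed there. In particular $(\cD/\Gamma)^*$ is isomorphic to $\PP^3(\CC)$ or $\PP^4(\CC)$.
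\end{theorem}

In the two cases of weight $1/2$, the multiplier system is the one that equals $1$ on all reflections of $\Gamma$. Several of the groups depend on a choice, and we treat every choice allowed in \cite{WW}.

The proof in \cite{WW} rests on Wang's Jacobian criterion \cite{Wan21}. For each of the seven lattices one constructs candidates for the generators and for their Jacobian, almost all as Borcherds products. One then checks on Fourier expansions, computed by machine, that the Jacobian is not zero.

We construct modular forms on only two lattices, $2U(3)\oplus A_2$ and $2U(2)\oplus 2A_1$, and one argument covers both. The generators are five theta series of the root lattice $A_2$ or $D_4$. The first nonzero Fourier--Jacobi coefficient of any modular form can be cancelled by a polynomial in them, and only the leading term of each series is needed to see this. For the remaining groups we use that a free algebra identifies the quotient of the affine cone over $\cD$ with $\CC^{n+1}$, up to codimension two. This property survives when we pass to a coordinate hyperplane, to a double cover branched along one, or to a quotient by sign changes. These three operations produce the other fourteen groups.

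We use the theorems of Baily--Borel and Hartogs, Koecher's principle, the theta transformation formula, the valence formula and the classification of indefinite unimodular lattices. We assume no result of \cite{WW} or \cite{Wan21} and none of the four earlier cases.

Several ideas are borrowed. Bounding a leading Fourier--Jacobi coefficient by means of a symmetry of the Fourier expansion is Aoki's method \cite{Aok00,Aok02}, applied to lattices $2U\oplus L$ in \cite{WW20}. Lemma \ref{lem:det} is a version, in rank two, of the Chevalley theorem for theta functions \cite{Loo76}. We prove it by a determinant argument familiar from vector-valued modular forms; see \cite{LWZ26} for a general criterion of this kind and its history. Lemma \ref{lem:gen} is Eichler's reduction (cf.\ \cite{GHS09}) with a congruence condition. The theta series are classical (cf.\ \cite{FM06,FH00}), as is the use of finite reflection groups (cf.\ \cite{Run93,Per16}).

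The three operations are described in \S\ref{sec:prelim}, and \S\ref{sec:theta} determines the two basic algebras. In \S\S\ref{sec:three}--\ref{sec:last} we go through the seven lattices.

\section{Preliminaries}\label{sec:prelim}

Let $M$ be an even lattice of signature $(n,2)$, $n\ge3$, with quadratic form $Q(x)=(x,x)/2$ and dual $M^\vee$. Fix a connected component $\cA$ of
$$\{\cZ\in M\otimes\CC:\ Q(\cZ)=0,\ (\cZ,\overline{\cZ})<0\}$$
and put $\cD=\cA/\CC^*$. We write $\Orth^+(M)$ for the group of isometries of $M$ preserving $\cA$, and $\tO(M)$ for the kernel of its action on $M^\vee/M$. A modular form of weight $k$ for an arithmetic group $\Gamma$ is a $\Gamma$-invariant holomorphic function on $\cA$ which is homogeneous of degree $-k$.

A rational vector $r$ with $Q(r)>0$ defines the \emph{reflection} $\sigma_r(x)=x-\frac{(x,r)}{Q(r)}r$, with \emph{mirror} $r^\perp\subset\cA$. Reflections are the only nontrivial elements of an arithmetic group that fix a hypersurface of $\cA$ pointwise. A \emph{root} is a vector $r\in M$ with $Q(r)=1$, and $W(M)$ is the group generated by the reflections in the roots. Since $M^\vee$ projects onto the dual of any nondegenerate primitive sublattice, we have two standard facts.
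\begin{enumerate}
\item[(K1)] The reflections in $\tO(M)$ are exactly the reflections in the roots.
\item[(K2)] If $Q(r)>0$, restriction identifies the stabilizer of the vector $r$ in $\tO(M)$ with $\tO(M')$, where $M'$ is the orthogonal complement of $r$ in $M$.
\end{enumerate}

We have $\cA\cong\CC^*\times\cD$ with $\cD$ contractible. Forms of half-integral weight are homogeneous functions on the connected double cover $\widehat\cA$ of $\cA$. A lift of $\Gamma$ to $\widehat\cA$ defines a multiplier system $\nu$ of weight $1/2$. The forms invariant under the lift make up the algebra $M_*(\Gamma,\nu)=\bigoplus_k M_{k/2}(\Gamma,\nu^k)$, whose part of integral weight is $M_*(\Gamma)$. On $\widehat\cA$, the reflection $\sigma_r$ always means the lift that fixes the points above $r^\perp$. The equation $\nu(\sigma_r)=1$ says that the lifted group contains it.

For the rest of this section $\cB$ is either $\cA$ or $\widehat\cA$. Accordingly $\Gamma$ is an arithmetic group or a group of lifts mapping onto one, and $M_*(\Gamma)$ is the algebra of its invariant forms on $\cB$.

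\begin{definition}
Modular forms $f_0,\dots,f_n$ of positive weight are \emph{coordinates} for $\Gamma$ if the nonempty fibres of $\Phi=(f_0,\dots,f_n):\cB\to\CC^{n+1}$ are exactly the $\Gamma$-orbits, and the complement of $\Phi(\cB)$ is an algebraic set of dimension at most two.
\end{definition}

In that case $\cB/\Gamma\to\Phi(\cB)$ is a holomorphic bijection from a normal space to a manifold, hence an isomorphism. If all the $f_i$ have weight $w$, then any basis of their span is again a system of coordinates.

We use the theorem of Baily and Borel \cite{BB66} in the following form: $\cA/\Gamma$ is a Zariski open subset of $\Spec M_*(\Gamma)$, and its complement is the cone over the boundary of $(\cD/\Gamma)^*$, which has dimension at most two. Thus, for $\cB=\cA$, free generators of $M_*(\Gamma)$ are coordinates. Parts (2) and (3) of the next lemma are known for free algebras \cite{VP89,Wan21}; we include their short proofs.

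\begin{lemma}\label{lem:coord}
Let $f_0,\dots,f_n$ be coordinates for $\Gamma$.
\begin{enumerate}
\item The algebra $M_*(\Gamma)$ is freely generated by $f_0,\dots,f_n$.
\item The group $\Gamma$ is generated by reflections.
\item If $f_0$ vanishes on $r^\perp$, then its zero set is $\Gamma r^\perp$. It vanishes to order two if $\sigma_r\in\Gamma$ and to order one otherwise.
\item In the situation of \textup{(3)}, suppose that $n\ge4$ and $\cB=\cA$. Let $\Gamma^r$ be the group induced on $r^\perp$ by the stabilizer of $r^\perp$ in $\Gamma$. Then the restrictions of $f_1,\dots,f_n$ are coordinates for $\Gamma^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A modular form descends to $\Phi(\cB)$ and extends to $\CC^{n+1}$ by Hartogs' theorem. The extension is weighted homogeneous, so it is a polynomial. The $f_i$ are algebraically independent because $\Phi(\cB)$ is open.

(2) Let $\Gamma_0$ be the normal subgroup generated by the reflections. Let $Y$ be the set of points fixed by some element that is neither the identity nor a reflection; it is analytic of codimension at least two. The group $\Gamma/\Gamma_0$ acts freely on the connected space $(\cB\setminus Y)/\Gamma_0$. The quotient is $\Phi(\cB)\setminus\Phi(Y)$, which is simply connected. Hence $\Gamma=\Gamma_0$.

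(3) The translates of $r^\perp$ are locally finite, so $\Phi(r^\perp)$ is a closed hypersurface in $\Phi(\cB)$. It lies in the connected manifold $\{x_0=0\}\cap\Phi(\cB)$ and therefore equals it. The order of vanishing is the ramification index of $\Phi$ along $r^\perp$, which is the order of $\Gamma\cap\{1,\sigma_r\}$.

(4) We have just found the image of $r^\perp$, so it remains to find the fibres. Suppose that $\cZ$ and $g\cZ$ lie on $r^\perp$, with $g\in\Gamma$. The local branches of $\Phi(r^\perp)$ at $\Phi(\cZ)$ correspond to the orbits of the stabilizer $\Gamma_\cZ$ on the translates of $r^\perp$ through $\cZ$. A hyperplane has one branch, so $g^{-1}r^\perp=hr^\perp$ for some $h\in\Gamma_\cZ$. Then $gh$ stabilizes $r^\perp$ and maps $\cZ$ to $g\cZ$.
\end{proof}

By (2) and (K1), if $\tO(M)$ has coordinates then $\tO(M)=W(M)$.

\begin{lemma}\label{lem:sqrt}
Let $f_0,\dots,f_n$ be coordinates for $\Gamma$ and let $I\subset\{0,\dots,n\}$. Suppose that each $f_i$, $i\in I$, vanishes on the mirror of a reflection $\sigma_i\in\Gamma$, and has even weight if $\cB=\cA$, integral weight if $\cB=\widehat\cA$. Let $\Gamma'$ be generated by those reflections of $\Gamma$ whose mirrors do not lie in the zero set of $\prod_{i\in I}f_i$.
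\begin{enumerate}
\item For $i\in I$ we have $f_i=g_i^2$ with $g_i$ holomorphic on $\cB$. The reflection $\sigma_i$ negates $g_i$ and fixes the other $g_j$, and $\Gamma'$ is the subgroup of $\Gamma$ fixing every $g_i$.
\item The forms $g_i$ $(i\in I)$ and $f_i$ $(i\notin I)$ are coordinates for $\Gamma'$.
\end{enumerate}
\end{lemma}

To apply this to forms of odd weight on $\cA$, we first replace $\Gamma$ by the group of all its lifts to $\widehat\cA$, which has the same coordinates.

\begin{proof}
By Lemma \ref{lem:coord}(3) the zeros of $f_i$ are double. So $g_i$ exists, has simple zeros, and transforms under $\Gamma$ by a sign. A reflection of $\Gamma$ negates $g_i$ exactly when $g_i$ vanishes on its mirror. Two coordinates cannot vanish on the same mirror, so $\sigma_i$ acts as stated.

Let $\Gamma''$ be the subgroup fixing every $g_i$, and let $\Phi'$ be the map defined by the forms in (2). All sign changes of the $g_i$ occur in $\Gamma$, so $\Phi'(\cB)$ is the full preimage of $\Phi(\cB)$ under a finite map $\CC^{n+1}\to\CC^{n+1}$. Suppose $\Phi'(\cZ)=\Phi'(\cZ')$. Then $\cZ'=h\cZ$ with $h\in\Gamma$, and $h$ can negate $g_i$ only if $g_i(\cZ)=0$. In that case $\cZ$ is fixed by a conjugate of $\sigma_i$. Multiplying $h$ on the right by these conjugates puts it in $\Gamma''$. Thus we have coordinates for $\Gamma''$, and Lemma \ref{lem:coord}(2) gives $\Gamma''=\Gamma'$.
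\end{proof}

Let $N\in\{3,4\}$, and let $v\in M^\vee$ have $Q(v)=1/N$ and order $N$ modulo $M$. Then $\sigma_v(x)=x-N(x,v)v$ lies in $\Orth^+(M)$. Its action on $M^\vee/M$ is nontrivial and depends only on $v+M$. Let $H(v)$ be the sum of the mirrors of all vectors $v'\in v+M$ with $Q(v')=1/N$. Following \cite{WW}, we call $n+1$ such vectors $v_0,\dots,v_n$ a \emph{$*$-set} if
$$v_i\not\equiv\pm v_j\quad\text{and}\quad\sigma_{v_i}(v_j)\equiv\pm v_j\pmod M\qquad\text{for all }i\ne j.$$

\begin{lemma}\label{lem:star}
Suppose that $\Gamma$ has coordinates which are all of weight $w$, and put $V=M_w(\Gamma)$.
\begin{enumerate}
\item If a reflection $\sigma\notin\Gamma$ normalizes $\Gamma$, then its $(-1)$-eigenspace in $V$ is spanned by one nonzero form. This form vanishes on the mirror of $\sigma$.
\item Suppose that $\Gamma$ is $\tO(M)$ or a lift of it, and let $v_0,\dots,v_n$ be a $*$-set. Then $V$ has a basis $y_0,\dots,y_n$ with $\operatorname{div}y_i=H(v_i)$. Let $\Gamma_I$ be generated by $\Gamma$ and the reflections in the mirrors of $H(v_i)$, $i\in I$. Then $M_*(\Gamma_I)$ is freely generated by $y_i^2$ $(i\in I)$ and $y_i$ $(i\notin I)$.
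\end{enumerate}
\end{lemma}

\begin{proof}
(1) The reflection induces a linear involution of $\CC^{n+1}$ which fixes the image of its mirror, a set of dimension $n$. If this involution were trivial, then $\sigma$ would agree with an element of $\Gamma$ at a very general point, and hence everywhere. So it is a linear reflection. A form negated by $\sigma$ vanishes at the fixed points of $\sigma$.

(2) The group $\Gamma$ is generated by the reflections in the roots, so every $\sigma_v$ normalizes it. Two reflections in mirrors of $H(v_i)$ differ by an element of $\Gamma$, and possibly by the deck transformation of $\widehat\cA$. Their actions on $V$ therefore agree up to sign. As $\dim V\ge4$, part (1) shows that they agree. Their common $(-1)$-eigenvector $y_i$ vanishes on the $\Gamma$-invariant divisor $H(v_i)$, and Lemma \ref{lem:coord}(3) gives $\operatorname{div}y_i=H(v_i)$.

For $j\ne i$ the reflection $\sigma_{v_i}$ preserves $H(v_j)\ne H(v_i)$. So $y_j$ is an eigenvector of $\sigma_{v_i}$ not proportional to $y_i$, and it is therefore fixed. Hence the $y_i$ are linearly independent, and $\Gamma_I$ acts on $\CC[y_0,\dots,y_n]$ by all sign changes of the $y_i$ with $i\in I$.
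\end{proof}

\section{Theta series on \texorpdfstring{$2U(3)\oplus A_2$ and $2U(2)\oplus 2A_1$}{2U(3)+A2 and 2U(2)+2A1}}\label{sec:theta}

We treat the two lattices together, using the following data:
$$
\begin{array}{c|c|c|c|c}
N&\cO&\rho&\varpi&w\\ \hline
3&\ZZ[\rho]&(1+\sqrt{-3})/2&1+\rho&1\\
2&\ZZ[i]&(1+i)/2&1+i&2
\end{array}
$$
The lattice $L=\varpi\cO$ with the form $Q(r)=|r|^2/N$ is $A_2$ or $2A_1$, and $L^\vee=\ZZ+\ZZ\rho$. Let $W_0$ be the dihedral group generated by the reflections of $\CC$ across the lines $\RR$ and $\RR\rho$. It consists of the maps $r\mapsto\epsilon r$ and $r\mapsto\epsilon\bar r$, where $\epsilon\equiv1\bmod\varpi$ is a unit. The Voronoi cell of $L$ is the convex hull of $\cO^\times$, a hexagon or a square. It meets the sector spanned by $1$ and $\rho$ in the triangle $\Delta$ with vertices $0,1,\rho$. Every orbit of the affine reflection group $L\rtimes W_0$ meets $\Delta$ exactly once.

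We realize $M=2U(N)\oplus L$ and its dual as
$$M=N\Mat_2(\ZZ)\oplus L,\qquad M^\vee=\Mat_2(\ZZ)\oplus L^\vee,\qquad Q(A,r)=(\det A+|r|^2)/N,$$
and we define $\Gamma_N=\tO(M)\cdot W_0$. Thus $\Gamma_3=\tO(M)$, while $\Gamma_2$ is generated by $\tO(M)$ and $r\mapsto\bar r$. Let $\Sigma<\Orth^+(M)$ be generated by the transposition of $A$ and by left and right multiplication of $A$ by $\SL_2(\ZZ)$. It normalizes $\Gamma_N$.

For $A=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}$ we also write $(A,r)=(a,X,d)$ with $X=(b,r,c)$. The vectors $X$ coming from $M$ form the lattice $K=N\ZZ\oplus L\oplus N\ZZ$, with $Q(X)=(|r|^2-bc)/N$. The group $\tO(M)$ contains the transvections
\begin{align*}
t_\kappa&:(a,X,d)\mapsto\big(a,\ X+a\kappa,\ d-N(X,\kappa)-NaQ(\kappa)\big),&&\kappa\in K,\\
h_\mu&:(b,r,c)\mapsto\big(b+N(r,\mu)+NcQ(\mu),\ r+c\mu,\ c\big),&&\mu\in L,
\end{align*}
where $h_\mu$ leaves $a$ and $d$ unchanged. Interchanging the roles of $a$ and $d$ gives $t'_\kappa$, and interchanging those of $b$ and $c$ gives $h'_\mu$. Each primed transvection is conjugate under $\Sigma$ to an unprimed one.

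\begin{lemma}\label{lem:gen}
The group $\Gamma_N$ is generated by $W_0$, the transvections $t_\kappa,t'_\kappa,h_\mu,h'_\mu$, and left and right multiplication by the principal congruence subgroup $\Gamma(N)<\SL_2(\ZZ)$.
\end{lemma}

\begin{proof}
An element $g\in\Gamma_N$ fixes the four matrix units $E_{ij}\in M^\vee$ modulo $M$. We multiply $g$ on the left by the listed elements until it fixes them exactly.

First arrange that $gE_{11}=(a,X,d)$, $X=(b,r,c)$, has $|a|$ as small as possible. Here $a\equiv1\bmod N$ and $X\in K$. Since $N\le3$, every divisor of $a$ is $\pm1\bmod N$, so $\Gamma(N)$ can replace $|a|$ by $\gcd(a,b)$ or by $\gcd(a,c)$. Hence $a$ divides $b$ and $c$. The same applies to $h_\mu gE_{11}$, so $a$ divides $(r,\mu)$ for all $\mu\in L$. As $a$ is prime to $N$, this gives $X\in aK$. Now $t_{-X/a}$ takes our primitive isotropic vector to $\pm E_{11}$. The minus sign can occur only for $N=2$, where $-1\in\Gamma(2)$ removes it. So we may assume $gE_{11}=E_{11}$. Then $gE_{22}=(*,X,1)$ with $X\in K$, and after applying $t'_{-X}$ we also have $gE_{22}=E_{22}$.

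Now $g$ is an isometry of $K$ preserving each half of the light cone. So $gE_{12}=(b,r,c)$ with $b,c\ge0$, $bc=|r|^2$, $b\equiv1$ and $c\equiv0\bmod N$. Make $|r|$ minimal using the $h_\mu$ and $h'_\mu$. The Voronoi cell of $L$ lies in the closed unit disc, so $c>0$ would give $|r|\le\min(b,c)$. This is impossible because $b\ne c$. Hence $c=r=0$ and $gE_{12}=E_{12}$. Then $gE_{21}=(*,r,1)$ with $r\in L$, and after applying $h_{-r}$ we have $g\in\Orth(L)$.

For $N=2$ we have $\Orth(L)=W_0$. For $N=3$ we have $\Orth(L)=\pm W_0$, and $-1$ acts nontrivially on $L^\vee/L$. In both cases $g\in W_0$.
\end{proof}

We evaluate modular forms at the points $(1,Z,-NQ(Z))\in\cA$, where $Z=(\omega,-z,\tau)$ with $\tau,\omega$ in the upper half-plane and $z\in L\otimes_\ZZ\CC$. Put $\ee(x)=e^{2\pi ix}$, $q=\ee(\tau/N)$, $s=\ee(\omega/N)$ and $\zeta^r=\ee((r,z))$. By Koecher's principle, a form $F\in M_k(\Gamma_N)$ has an expansion
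$$F=\sum_{\substack{(l,r,m)\in K^\vee\\ l,m\ge0,\ |r|^2\le lm}}c(l,r,m)\,q^l\zeta^rs^m,$$
whose coefficients are invariant under $W_0$, $h_\mu$ and $h'_\mu$. Transposition interchanges $\tau$ and $\omega$. Left multiplication by $\begin{psmallmatrix}d&c\\b&a\end{psmallmatrix}$ gives an action $F\mapsto F|\gamma$ of $\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\SL_2(\ZZ)$. On the coefficient $\phi(\tau,z)$ of $s^m$ it is the Jacobi action
$$(\phi|\gamma)(\tau,z)=(c\tau+d)^{-k}\,\ee\Big(-\frac{mcQ(z)}{c\tau+d}\Big)\,\phi\Big(\gamma\tau,\frac z{c\tau+d}\Big).$$

We now define a Hermitian $\cO$-lattice $P$ of rank $w$:
\begin{align*}
N=3:&\quad P=\cO,&&\langle x,y\rangle=x\bar y,\\
N=2:&\quad P=\{x\in\cO^2:x_1\equiv x_2\bmod\varpi\},&&\langle x,y\rangle=\tfrac12(x_1\bar y_1+x_2\bar y_2).
\end{align*}
We have $\langle x,x\rangle\in\ZZ$ and $\langle x,y\rangle\in L^\vee$. With the form $Q(x)=\langle x,x\rangle/N$, the lattice $\varpi P$ is $A_2$ or $D_4$. It has level $N$ and its dual is $P$. For $\alpha,\beta\in P/\varpi P$ put
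$$\Theta_{\alpha,\beta}=\sum_{x\in\alpha,\ y\in\beta}q^{\langle x,x\rangle}\zeta^{\langle x,y\rangle}s^{\langle y,y\rangle}.$$

\begin{lemma}\label{lem:theta}
Each $\Theta_{\alpha,\beta}$ lies in $M_w(\Gamma_N)$, and transposition maps it to $\Theta_{\beta,\alpha}$. The standard generators of $\SL_2(\ZZ)$ act by
\begin{equation}\label{eq:weil}
\Theta_{\alpha,\beta}|T=\ee(Q(\alpha))\,\Theta_{\alpha,\beta},\qquad
\Theta_{\alpha,\beta}|S=\frac{(-i)^w}{N^{w/2}}\sum_{\alpha'}\ee(-(\alpha,\alpha'))\,\Theta_{\alpha',\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $y$. The real linear map $z\mapsto zy$ from $L\otimes\RR=\CC$ to $P\otimes\RR$ multiplies $Q$ by $\langle y,y\rangle$, and $(\langle x,y\rangle,z)=(x,zy)$. After complexifying this map, the sum over $x$ is the Jacobi theta function $\sum_{x\in\alpha}\ee(Q(x)\tau+(x,zy))$ of $\varpi P$. The theta transformation formula (see \cite[Theorem 4.1]{Bor98}) gives \eqref{eq:weil}. These formulas define the Weil representation of a lattice of even rank and level $N$, which is trivial on $\Gamma(N)$ (see \cite[\S3.1]{Ebe13}).

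The exponents lie in $K^\vee$, which gives invariance under $t_\kappa$. The substitutions $x\mapsto x+\mu y$, $x\mapsto\epsilon x$ and $(x,y)\mapsto(\bar x,\bar y)$ preserve $\alpha$ and $\beta$, and give invariance under $h_\mu$ and $W_0$. The substitution $(x,y)\mapsto(\bar y,\bar x)$ gives the effect of transposition. So $\Sigma$ preserves the span of the theta series. Every generator in Lemma \ref{lem:gen} is conjugate under $\Sigma$ to an element that acts trivially on this span.
\end{proof}

The unitary group of $P$ induces all permutations of the nonzero classes of $P/\varpi P$. For $N=3$ there are two such classes, and $-1$ interchanges them. For $N=2$ they are represented by $(1,1)$, $(i,1)$, $(\varpi,0)$, and one uses $x\mapsto(ix_1,x_2)$ and $x\mapsto(x_1+x_2,x_1-x_2)/\varpi$. Put $u=1$, $u'=\rho$ if $N=3$, and $u=(1,1)$, $u'=(i,1)$ if $N=2$. Then every $\Theta_{\alpha,\beta}$ is one of
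$$f_0=\Theta_{0,0},\quad f_1=\Theta_{u,0},\quad f_2=\Theta_{0,u},\quad f_3=\Theta_{u,u},\quad f_4=\Theta_{u',u}.$$
We have $f_j=\phi_j+O(s)$ for $j=0,1$ and $f_j=\phi_js+O(s^2)$ for $j=2,3,4$, where
\begin{equation}\label{eq:lead}
\begin{gathered}
\phi_0=1+O(q),\qquad\phi_1=c_0q+O(q^2),\qquad\phi_2=c_0+O(q),\\
\phi_3=\chi_3q+O(q^2),\qquad\phi_4=\chi_4q+O(q^2).
\end{gathered}
\end{equation}
Here $c_0>0$ counts the vectors with $\langle x,x\rangle=1$ in a nonzero class. In the classes of $u$ and $u'$ these vectors are $\epsilon$ and $\epsilon\rho$ if $N=3$, and $\epsilon(1,\pm1)$ and $\epsilon(i,\pm1)$ if $N=2$. So $\chi_3$ and $\chi_4$ are sums of terms $\zeta^r$ with positive coefficients. The exponents of $\chi_4$ form the orbit $W_0\rho$. Those of $\chi_3$ form the orbit $W_0\cdot1$, together with $0$ if $N=2$.

Fix $m\ge1$. Put
$$R_m=m\Delta\cap L^\vee=\{j+j'\rho:\ j,j'\in\ZZ_{\ge0},\ j+j'\le m\},\qquad\hgt(j+j'\rho)=j+j'.$$
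We write $\phi[r]$ for the coefficient of $\zeta^r$ in a series $\phi$.

\begin{lemma}\label{lem:order}
If $F=\phi s^m+O(s^{m+1})$ lies in $M_k(\Gamma_N)$, then $\phi[r]=O(q^{\hgt(r)})$ for all $r\in R_m$.
\end{lemma}

\begin{proof}
Suppose that $c(l,r,m)\ne0$ with $l<\hgt(r)$. Then $r\ne0$, so $l>0$. The point $r$ lies in the sector spanned by $1$ and $\rho$ but not in $l\Delta$. It is therefore outside the Voronoi cell of $lL$, so $|r+l\mu|<|r|$ for some $\mu\in L$. Since $h'_\mu$ preserves $|r|^2-lm$, the exponent $h'_\mu(l,r,m)=(l,r+l\mu,m')$ has $m'<m$. Its coefficient is nonzero, a contradiction.
\end{proof}

For $r=j+j'\rho\in R_m$ let $\psi_r=\phi_2^{m-j-j'}\phi_3^{j}\phi_4^{j'}$. These are the leading coefficients of the monomials of degree $m$ in $f_2,f_3,f_4$. By \eqref{eq:weil} their span is stable under $\SL_2(\ZZ)$.

\begin{lemma}\label{lem:det}
Let $F$ and $\phi$ be as in Lemma \ref{lem:order}. There are unique functions $g_r(\tau)$ with $\phi=\sum_{r\in R_m}g_r\psi_r$. They are holomorphic on the upper half-plane and at $q=0$.
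\end{lemma}

\begin{proof}
Invariance under $W_0$ and the $h_\mu$ gives the theta decomposition
$$\phi=\sum_{r\in R_m}q^{-|r|^2/m}\phi[r]\,\vartheta_r,\qquad\vartheta_r=\sum_{r'\in W_0r+mL}q^{|r'|^2/m}\zeta^{r'},$$
and likewise for each $\psi_{r'}$. So $\phi$ is determined by the row vector $(q^{-\hgt(r)}\phi[r])_{r\in R_m}$, which is holomorphic for $|q|<1$ by Lemma \ref{lem:order}. The same holds for the rows of the matrix
$$B(q)=\big(q^{-\hgt(r)}\psi_{r'}[r]\big)_{r',r\in R_m}.$$
It suffices to show that $\det B$ has no zero in $|q|<1$.

Consider $q=0$ first. For $r'=j+j'\rho$, the series $\psi_{r'}$ begins with a positive multiple of $q^{\hgt(r')}\chi_3^j\chi_4^{j'}$. The linear function $\lambda(r)=(r,1+\rho)$ attains its maximum on the exponents of $\chi_3$ only at $1$, and on those of $\chi_4$ only at $\rho$. On the exponents of $\chi_3^j\chi_4^{j'}$ it therefore attains its maximum only at $r'$. Order $R_m$ by increasing height, and within each height by weakly decreasing $\lambda$. Then $B(0)$ is triangular with positive diagonal.

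The $\vartheta_r$ are a basis of the $W_0$-invariant linear combinations of the Jacobi theta functions of $L$ of index $m$. So their span is stable under $\SL_2(\ZZ)$ in weight one. The span of the $\psi_r$ is stable in weight $mw$. It follows that
$$D=\det\big(q^{-|r|^2/m}\psi_{r'}[r]\big)=q^{\sum_r(\hgt(r)-|r|^2/m)}\det B$$
transforms under $\SL_2(\ZZ)$ with weight $(mw-1)|R_m|$ and a character, necessarily of order dividing $12$. The mean values of $j$, $j^2$ and $jj'$ over $R_m$ are $m/3$, $m(m+1)/6$ and $m(m-1)/12$. Since $|r|^2=j^2+jj'+|\rho|^2j'^2$, the mean value of $\hgt(r)-|r|^2/m$ is
$$\frac{5m-1-2|\rho|^2(m+1)}{12}=\frac{N(mw-1)}{12}$$
in both cases. As $q=\ee(\tau/N)$ and $\det B(0)\ne0$, the order of $D$ at infinity is one twelfth of its weight. By the valence formula for $D^{12}$, there are no zeros in the upper half-plane.
\end{proof}

\begin{theorem}\label{th:seed}
The algebra $M_*(\Gamma_N)$ is freely generated by the five forms $f_0,\dots,f_4$ of weight $w$. In particular they are coordinates for $\Gamma_N$.
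\end{theorem}

\begin{proof}
The image of $\Gamma(N)$ in $\mathrm{PSL}_2(\ZZ)$ has index $12/w$. So a nonzero elliptic modular form of weight $k$ for $\Gamma(N)$ has order at most $k/w$ in $q$. Here $w$ divides $k$, because $-1\in\Gamma(2)$. By \eqref{eq:lead} the monomials of degree $k/w$ in $\phi_0,\phi_1$ realize all these orders. Hence $M_*(\Gamma(N))=\CC[\phi_0,\phi_1]$.

Let $F=\phi s^m+O(s^{m+1})\in M_k(\Gamma_N)$. If $m=0$, then $\phi$ is independent of $z$ and lies in $M_k(\Gamma(N))$. If $m\ge1$, write $\phi=\sum g_r\psi_r$ as in Lemma \ref{lem:det}. For $\gamma\in\SL_2(\ZZ)$ the lemma also applies to $F|\gamma$, whose coefficient of $s^m$ is $\sum(g_r|_{k-mw}\gamma)(\psi_r|\gamma)$. The $\psi_r|\gamma$ are another basis of the span of the $\psi_r$. So $g_r|_{k-mw}\gamma$ is bounded at infinity, and it equals $g_r$ if $\gamma\in\Gamma(N)$. Thus $g_r\in M_{k-mw}(\Gamma(N))$.

In either case we can subtract from $F$ a polynomial of weight $k$ in $f_0,\dots,f_4$ and obtain a form which is $O(s^{m+1})$. If $mw>k$, then the $g_r$ have negative weight and $\phi=0$. So after finitely many steps the remainder is zero. The five generators are algebraically independent because $M_*(\Gamma_N)$ has Krull dimension five.
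\end{proof}

\section{The \texorpdfstring{$2U(3)\oplus A_2$ and $2U(3)\oplus A_1$}{2U(3)+A2 and 2U(3)+A1} lattices}\label{sec:three}

For both lattices $\Orth_1$ is the group generated by the reflections in the roots. Let $M=2U(3)\oplus A_2$, and choose any $*$-set $v_0,\dots,v_4$ with $N=3$. One example consists of $(0,1)$ and the four vectors $(A,0)$ with
$$A=\begin{psmallmatrix}1&0\\0&1\end{psmallmatrix},\quad\begin{psmallmatrix}0&1\\-1&0\end{psmallmatrix},\quad\begin{psmallmatrix}1&1\\1&2\end{psmallmatrix},\quad\begin{psmallmatrix}1&-1\\-1&2\end{psmallmatrix};$$
distinct vectors in this list have integral inner product. The group $\Orth_2(M)$ is generated by $\Orth_1(M)$ and the reflections in the mirrors of all five $H(v_i)$. For $\Orth_{1,1234}(M)$ one leaves out $H(v_0)$.

\begin{theorem}\label{th:A2}
We have $\Orth_1(M)=\tO(M)$. There are algebraically independent forms $y_i$ of weight one with divisors $H(v_i)$ such that
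\begin{align*}
M_*(\Orth_1(M))&=\CC[y_0,y_1,y_2,y_3,y_4],\\
M_*(\Orth_{1,1234}(M))&=\CC[y_0,y_1^2,y_2^2,y_3^2,y_4^2],\\
M_*(\Orth_2(M))&=\CC[y_0^2,y_1^2,y_2^2,y_3^2,y_4^2].
\end{align*}
\end{theorem}

\begin{proof}
By Theorem \ref{th:seed}, the group $\tO(M)=\Gamma_3$ has coordinates of weight one. So it equals $W(M)$, and Lemma \ref{lem:star}(2) applies.
\end{proof}

\begin{theorem}\label{th:3A1}
The algebra $M_*(\Orth_1(2U(3)\oplus A_1))$ is freely generated by four forms of weight one.
\end{theorem}

\begin{proof}
Take the $*$-set above with $v_0=(0,1)$. The orthogonal complement of $v_0$ in $M$ is $M'=2U(3)\oplus A_1$. An element of $\tO(M)$ that preserves $v_0^\perp$ fixes $v_0$, because $v_0\not\equiv-v_0\bmod M$. By (K2) and Lemma \ref{lem:coord}(4), the restrictions of $y_1,\dots,y_4$ are coordinates for $\tO(M')$. This group therefore equals $W(M')$.
\end{proof}

\section{The \texorpdfstring{$2U(2)\oplus 2A_1$ and $2U(2)\oplus A_1$}{2U(2)+2A1 and 2U(2)+A1} lattices}\label{sec:two}

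From now on $M=2U(2)\oplus2A_1$ and $V=M_2(\Gamma_2)$. We use the integral coordinates
$$[A,\xi,\eta]=\big(2A,\ \xi(1+i)+\eta(1-i)\big),\qquad Q[A,\xi,\eta]=2\det A+\xi^2+\eta^2.$$
The lattice $M(1/2)$ is odd and unimodular, and we identify $M^\vee/M$ with $M/2M$. Put $r_0=[0,0,1]$ and $v_0=[0,1,-1]$. Their reflections are $r\mapsto i\bar r$ and $r\mapsto\bar r$. The orthogonal complement of $r_0$ in $M$ is $\Lambda_1=2U(2)\oplus A_1$. The vector $v_0$ is characteristic in $M(1/2)$, so $\Orth^+(M)$ fixes its class modulo $2M$ and normalizes $\Gamma_2$.

If $v\in M$ is primitive and $\sigma_v\in\Orth^+(M)$, then $Q(v)\in\{1,2\}$ by unimodularity. For $Q(v)=1$ the reflection acts trivially on $M/2M$. For $Q(v)=2$ it acts as the transvection
\begin{equation}\label{eq:transv}
\bar\sigma_v:x\mapsto x+\tfrac12(x,v)v,
\end{equation}
which determines $v$ modulo $2M$. So the reflections in $\Gamma_2$ are those in the roots and those in the vectors $v\equiv v_0\bmod 2M$ with $Q(v)=2$. By definition these generate $\Orth_1(M)$. Theorem \ref{th:seed} and Lemma \ref{lem:coord}(2) give $\Orth_1(M)=\Gamma_2$. The group $\Orth_1(\Lambda_1)$ is defined as $W(\Lambda_1)$.

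In a root $[A,\xi,\eta]$, the sum $\xi+\eta$ is odd and $\det A$ is even. We call $A\bmod2$ the \emph{type} of the root. There are ten types: the zero matrix, and the nine matrices
$$(i,j):=p_ip_j^{\,t},\qquad p_1=\begin{psmallmatrix}1\\0\end{psmallmatrix},\quad p_2=\begin{psmallmatrix}1\\1\end{psmallmatrix},\quad p_3=\begin{psmallmatrix}0\\1\end{psmallmatrix}.$$
All of them occur in $\Lambda_1$. Two roots have the same type exactly when they are congruent modulo $2M+\ZZ v_0$. So $\Gamma_2$ preserves the types and $\Orth^+(M)$ permutes them. Let $H_\delta$ be the sum of the mirrors of the roots of type $\delta$.

\begin{lemma}\label{lem:ten}
\noindent
\begin{enumerate}
\item For each type $\delta$ there is a form $\ell_\delta\in V$ with divisor $2H_\delta$.
\item We have $\Orth_1(\Lambda_1)=\tO(\Lambda_1)$, and any basis of $V/\CC\ell_0$ restricts to coordinates for this group. The restriction of $\ell_{ij}$ vanishes exactly on the mirrors of the roots of $\Lambda_1$ of type $(i,j)$.
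\item The ten forms $\ell_\delta$ span $V$, and any three of them are linearly independent. Each row and each column of the matrix $(\ell_{ij})$ satisfies, together with $\ell_0$, a linear relation with four nonzero coefficients.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the sum defining $\Theta_{u,u}$, substitute $(x_1,y_1)\mapsto(i\bar x_1,\bar y_1)$ and keep $x_2,y_2$. This moves $x$ to the class of $u'$, and preserves the class of $y$ and both norms. It replaces the term $x_1\bar y_1$ of $2\langle x,y\rangle$ by its image under $\sigma_{r_0}$, which does not change $\zeta^{\langle x,y\rangle}$ on $r_0^\perp$. So $\ell_0=f_3-f_4$ vanishes on $r_0^\perp$. By Lemma \ref{lem:coord}(3) its divisor is $2\Gamma_2r_0^\perp$.

The complement of a root in $M(1/2)$ is unimodular of signature $(3,2)$, and such a lattice is unique \cite[Ch.~V]{Ser73}. So $\Orth(M)$ is transitive on the roots. The same holds for $\Orth^+(M)$, because negating one summand $U(2)$ fixes $r_0$ and does not preserve $\cA$.

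It therefore suffices to show that every root $gr_0$ of type $0$, with $g\in\Orth^+(M)$, lies in $\Gamma_2r_0$. Replacing $g$ by $\sigma_{v_0}g$ if necessary, we may assume that $g$ fixes both $r_0$ and $v_0$ modulo $2M$. It then acts on $M/2M$ through an isometry of $(\Mat_2(\FF_2),\det)$. These isometries are generated by transposition and by left and right multiplications. Hence $g\in\tO(M)\Sigma$, and $\Sigma$ fixes $r_0$.

(2) An element of $\Gamma_2$ that maps $r_0$ to $\pm r_0$ cannot act on $M/2M$ as $\bar\sigma_{v_0}$, so it lies in $\tO(M)$. Composing with $\sigma_{r_0}$ if necessary, we may assume that it fixes $r_0$. By (K2) we get $\Gamma_2^{r_0}=\tO(\Lambda_1)$, and Lemma \ref{lem:coord}(4) gives the first assertion. The restriction of $\ell_{ij}$ is nonzero and vanishes on the mirrors of type $(i,j)$. By Lemma \ref{lem:coord}(3) it vanishes nowhere else.

(3) Modulo $\ell_0$, the series $\Theta_{\alpha,\beta}$ depends only on which of $\alpha,\beta$ are zero. By Lemma \ref{lem:theta}, the group $\SL_2(\ZZ)\times\SL_2(\ZZ)$ therefore acts on $V/\CC\ell_0$ by the external tensor square of the representation
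$$T\mapsto\begin{psmallmatrix}1&0\\0&-1\end{psmallmatrix},\qquad S\mapsto-\tfrac12\begin{psmallmatrix}1&3\\1&-1\end{psmallmatrix}.$$
This action is irreducible. The span of the $\ell_\delta$ is an invariant subspace larger than $\CC\ell_0$, so it is $V$.

By (2), any two of the $\ell_{ij}$ are independent modulo $\ell_0$. Since $\Orth^+(M)$ is transitive on the types, any three of the ten forms are independent.

Finally consider the roots $[A,0,1]$ in which the first column of $A$ is zero. Their types are $0,(1,3),(2,3),(3,3)$. The equation of such a mirror does not involve $\omega$, and it can be solved for $z$ for every $\tau$. Letting $\omega\to i\infty$ on the mirror shows that the corresponding form is $O(s)$. So $\ell_0,\ell_{13},\ell_{23},\ell_{33}$ lie in the span of $f_2,f_3,f_4$ and satisfy a relation. No coefficient is zero, since any three of them are independent. Applying $\Sigma$ gives the other rows and columns.
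\end{proof}

Let $\Lambda$ be $M$ or $\Lambda_1$, of signature $(n,2)$. We use the ten forms $\ell_\delta$ in the first case and the restrictions of the nine $\ell_{ij}$ in the second. Choose any $n+1$ of them which are linearly independent, with types $\delta_0,\dots,\delta_n$. By Lemma \ref{lem:ten}(3), one may take for instance $\ell_{11},\ell_{13},\ell_{21},\ell_{22},\ell_{23}$ for $M$, and $\ell_{11},\ell_{12},\ell_{21},\ell_{22}$ for $\Lambda_1$. The group $\Orth_{1'}(\Lambda)$ is generated by the reflections of $\Orth_1(\Lambda)$ other than those in roots of types $\delta_0,\dots,\delta_n$. For $\Orth_{1''}(\Lambda)$ one leaves out only the type $\delta_0$. Lemmas \ref{lem:ten} and \ref{lem:sqrt} give the following theorem.

\begin{theorem}\label{th:two}
For $\Lambda=2U(2)\oplus2A_1$ and $\Lambda=2U(2)\oplus A_1$, the forms $y_i=\sqrt{\ell_{\delta_i}}$ of weight one are algebraically independent, and
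\begin{align*}
M_*(\Orth_1(\Lambda))&=\CC[y_0^2,y_1^2,\dots,y_n^2],\\
M_*(\Orth_{1''}(\Lambda))&=\CC[y_0,y_1^2,\dots,y_n^2],\\
M_*(\Orth_{1'}(\Lambda))&=\CC[y_0,y_1,\dots,y_n].
\end{align*}
\end{theorem}

\section{The \texorpdfstring{$U(4)\oplus U(2)\oplus A_1$ and $2U(4)\oplus A_1$}{U(4)+U(2)+A1 and 2U(4)+A1} lattices}\label{sec:four}

On $\Lambda_1$ the quadratic form is $2ad-2bc+\xi^2$. We realize the next two lattices as sublattices:
$$\Lambda_2=\{a\text{ even}\}\cong U(4)\oplus U(2)\oplus A_1,\qquad\Lambda_3=\{a,b\text{ even}\}\cong2U(4)\oplus A_1.$$
For both, $\Orth_1$ is the group generated by the reflections in the roots. In this section $\ell_{ij}$ denotes the restriction to $r_0^\perp$.

The roots of $\Lambda_2$ with $b$ or $c$ odd are those of types $(1,3),(2,3),(3,1),(3,2)$. Each of these types splits into two classes modulo $2\Lambda_2$, according to $a\bmod4$. Both classes occur, as one sees by taking $\xi=1$ and $\{b,c\}=\{1,ad\}$. We call these eight classes \emph{odd}.

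\begin{theorem}\label{th:42}
The four forms $y_{ij}=\sqrt{\ell_{ij}}$, $i,j\le2$, of weight one are coordinates for $\Orth_1(\Lambda_2)$, so they freely generate $M_*(\Orth_1(\Lambda_2))$. For each odd class, some linear combination of them vanishes exactly on the mirrors of that class.
\end{theorem}

\begin{proof}
A root of $\Lambda_1$ has $a$ odd exactly when its type is $(i,j)$ with $i,j\le2$. So $\Orth_1(\Lambda_2)$ is the group $\Orth_{1'}(\Lambda_1)$ for these four types, and Lemma \ref{lem:sqrt} gives the first assertion.

Let $i\le2$. By Lemma \ref{lem:ten}(3), the form $\ell_{i3}$ is a combination of $y_{i1}^2$ and $y_{i2}^2$ with nonzero coefficients. It is therefore a product of two independent linear forms in $y_{i1},y_{i2}$. By Lemma \ref{lem:coord}(3), the mirrors of type $(i,3)$ make up two orbits of $\Orth_1(\Lambda_2)$, one for each factor. All inner products in $\Lambda_2$ are even, so this group preserves classes modulo $2\Lambda_2$. The two orbits are thus the two odd classes of this type. The types $(3,j)$ are treated in the same way.
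\end{proof}

Choose any four odd classes whose forms are linearly independent, and let $d_0,\dots,d_3$ be the square roots of these forms on $\widehat\cA$. The group $\Orth_{1'}(\Lambda_2)$ is generated by the reflections in the roots outside these four classes.

The four classes with $b$ odd are one possible choice. Indeed, their forms are the factors of $\ell_{13}$ and $\ell_{23}$, whose span contains all four $y_{ij}$. For this choice $\Orth_{1'}(\Lambda_2)=\Orth_1(\Lambda_3)$. So the next theorem includes Runge's.

\begin{theorem}\label{th:half}
Let $\Gamma$ be $\Orth_{1'}(\Lambda_2)$ or $\Orth_1(\Lambda_3)$. There is a multiplier system $\nu$ of weight $1/2$, equal to $1$ on all reflections of $\Gamma$, such that $M_*(\Gamma,\nu)$ is freely generated by the four forms $d_0,\dots,d_3$ of weight $1/2$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:sqrt} to the group of all lifts of $\Orth_1(\Lambda_2)$. The resulting group $\Gamma'$ has coordinates $d_0,\dots,d_3$ and maps onto $\Gamma$. The deck transformation negates all four $d_i$, whereas a reflection negates at most one. So $\Gamma'$ contains neither the deck transformation nor its product with a reflection. It is therefore a lift of $\Gamma$ whose multiplier system is $1$ on all reflections.
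\end{proof}

For Perna's theorem we need to identify the discriminant kernel.

\begin{lemma}\label{lem:kernel}
We have $\Orth_1(\Lambda_j)=\tO(\Lambda_j)$ for $j=1,2,3$.
\end{lemma}

\begin{proof}
The case $j=1$ is in Lemma \ref{lem:ten}(2). Assume the claim for $\Lambda=\Lambda_j$, and let $\Lambda'=\Lambda_{j+1}$ and $g\in\tO(\Lambda')$. Then $g$ acts trivially on $\Lambda^\vee/\Lambda'$, so it lies in $\tO(\Lambda)=\Orth_1(\Lambda)$. Let $r_1,\dots,r_4$ be roots representing the four classes modulo $2\Lambda$ of roots in $\Lambda\setminus\Lambda'$. By Lemma \ref{lem:sqrt}(1) we may multiply $g$ by an element of $\Orth_1(\Lambda')$ and assume that $g=\prod_{i\in I}\sigma_{r_i}$ with $I\subset\{1,2,3,4\}$.

On $\Lambda^\vee/\Lambda'$ this product acts by $x\mapsto x+\sum_{i\in I}(x,r_i)\,e$, where $e$ is the nonzero element of $\Lambda/\Lambda'$. Hence $\sum_{i\in I}r_i\in2\Lambda$. For $j=1$ the types of the $r_i$ are a basis of $\Mat_2(\FF_2)$, so $I$ is empty. For $j=2$ the $r_i$ are distinct modulo $2\Lambda$ and all have $b$ odd, so $|I|$ is $0$ or $4$. If $|I|=4$, then the product of the four reflections of $\widehat\cA$ and the deck transformation fixes every $d_i$. So $g\in\Orth_1(\Lambda_3)$ in this case too.
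\end{proof}

Choose any $*$-set $v_0,\dots,v_3$ of $\Lambda_3$ with $N=4$. For an example, identify $2U(4)^\vee$ with $(\Mat_2(\ZZ),\frac14\det)$ and take the matrices $\begin{psmallmatrix}1&b\\c&1+bc\end{psmallmatrix}$ with $b,c\in\{0,2\}$; here $\sigma_{v_i}(v_j)\equiv v_j-2v_i\equiv-v_j$. The group $\Orth_2(\Lambda_3)$ is generated by $\Orth_1(\Lambda_3)$ and the reflections in the mirrors of the four $H(v_i)$. By Theorem \ref{th:half} and Lemma \ref{lem:kernel} we may apply Lemma \ref{lem:star}(2), which yields:

\begin{theorem}\label{th:Perna}
There are forms $y_0,\dots,y_3$ of weight $1/2$ with divisors $H(v_i)$, and their squares freely generate $M_*(\Orth_2(2U(4)\oplus A_1))$.
\end{theorem}

\section{The \texorpdfstring{$U\oplus U(2)\oplus A_1(2)$}{U+U(2)+A1(2)} lattice}\label{sec:last}

Write the quadratic form of $\Lambda_4=U\oplus U(2)\oplus A_1(2)$ as $\alpha\beta+2ad+2\gamma^2$. The group $\Orth_2(\Lambda_4)$ is generated by the reflections in the roots and in the vectors $v\in\Lambda_4$ with
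\begin{equation}\label{eq:long}
Q(v)=2,\qquad\alpha,\beta,a,d\text{ even},\qquad\gamma\text{ odd}.
\end{equation}
Let $T_1,T_2,T_3$ be the sums of the mirrors of the vectors \eqref{eq:long} with $\alpha\equiv\beta\equiv0\bmod4$ and $(a,d)\equiv(0,0),(2,0),(0,2)\bmod4$, respectively. Fix $k\in\{1,2,3\}$. The group $\Orth_{2'}(\Lambda_4)$ has the same generators as $\Orth_2(\Lambda_4)$, except that the reflections in the mirrors of $T_k$ are left out.

\begin{theorem}\label{th:last}
There are forms $t_1,t_2,t_3$ of weight one with divisors $T_1,T_2,T_3$, and a form $\ell$ of weight two, such that $t_1^2,t_2^2,t_3^2,\ell$ freely generate $M_*(\Orth_2(\Lambda_4))$. Replacing $t_k^2$ by $t_k$ gives free generators of $M_*(\Orth_{2'}(\Lambda_4))$.
\end{theorem}

\begin{proof}
We return to the notation of \S\ref{sec:two}. Transposition is the reflection in $v_1=[\begin{psmallmatrix}0&1\\-1&0\end{psmallmatrix},0,0]\in M$. It normalizes $\Gamma_2$ and does not lie in it. By Lemma \ref{lem:star}(1) it has a $(-1)$-eigenvector $y\in V$, which vanishes on $v_1^\perp$. It maps $\ell_{ij}$ to a multiple of $\ell_{ji}$, so $\ell_{ji}$ lies in the span of $\ell_{ij}$ and $y$. Together with Lemma \ref{lem:ten}(3), this shows that $y,\ell_{13},\ell_{12},\ell_{23},\ell_0$ span $V$. By Lemma \ref{lem:coord}(4), the last four forms restrict to coordinates for the group $G=\Gamma_2^{v_1}$.

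The complement $M'$ of $v_1$ in $M$ is given by $b=c$. The substitution
$$\alpha=\eta+\xi+2b,\qquad\beta=\eta-\xi-2b,\qquad\gamma=\xi+b$$
gives $\alpha\beta+2\gamma^2=\xi^2+\eta^2-2b^2$. It identifies $M'$ with the sublattice $\alpha\equiv\beta\bmod2$ of $\Lambda_4$. This sublattice contains all roots of $\Lambda_4$, since they have $\alpha\beta$ odd. The vectors \eqref{eq:long} are exactly the $v\in M'$ with $Q(v)=2$ and $v\equiv v_0$ or $v\equiv v_1\bmod2M$.

Let $v\in M'$ be primitive. Its reflection lies in $G$ if and only if $\sigma_v$ or $\sigma_v\sigma_{v_1}$ lies in $\Gamma_2$. This means that $\sigma_v$ preserves $M$ and acts on $M/2M$ as $1$, $\bar\sigma_{v_0}$, $\bar\sigma_{v_1}$ or $\bar\sigma_{v_0}\bar\sigma_{v_1}$. The last map differs from the identity by a map of rank two, so it is excluded by \eqref{eq:transv}. The other three cases give the roots and the vectors \eqref{eq:long}. By Lemma \ref{lem:coord}(2), $G=\Orth_2(\Lambda_4)$.

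Next we claim that a vector \eqref{eq:long} has $\alpha\equiv\beta\equiv0\bmod4$ if and only if $v\equiv v_1\bmod2M$. The second condition says that $\eta$ is even, that is, $\alpha\equiv\beta\bmod4$. Since $\alpha\beta=2-2\gamma^2-2ad$ is divisible by $8$, the claim follows. For such a vector, $(v+v_1)/2$ and $(v-v_1)/2$ are roots of $M$ whose mirrors meet $v_1^\perp$ in the mirror of $v$. Their types are $\begin{psmallmatrix}a/2&1\\0&d/2\end{psmallmatrix}$ and its transpose. For $T_1,T_2,T_3$ this matrix is the type $(1,3)$, $(1,2)$, $(2,3)$, respectively.

Since $\Gamma_2$ preserves types, each $T_i$ is $G$-invariant. The restrictions of $\ell_{13},\ell_{12},\ell_{23}$ vanish on $T_1,T_2,T_3$, so by Lemma \ref{lem:coord}(3) their divisors are $2T_1,2T_2,2T_3$. Let $t_1,t_2,t_3$ be their square roots and let $\ell$ be the restriction of $\ell_0$. This proves the first assertion, and Lemma \ref{lem:sqrt} gives the second.
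\end{proof}

We have now treated all the groups in Table \ref{tab}. Each was obtained from a discriminant kernel by passing to subgroups and overgroups of finite index, so each has finite index in the orthogonal group of its lattice. This completes the proof of Theorem \ref{th:main}.

\begin{remark}
By Koecher's principle a modular form is determined up to a constant by its divisor. So the forms whose divisors we have determined agree, up to constants, with the Borcherds products in \cite{WW} that have those divisors. Their product expansions play no part here.
\end{remark}

\begin{remark}
In \cite[\S9]{WW} it is left open whether $\Orth_1(\Lambda_2)$ is conjugate to $\Orth_{1'}(\Lambda_1)$, and whether $\Orth_1(\Lambda_3)$ is conjugate to $\Orth_{1'}(\Lambda_2)$. With the embeddings and the choices made in \S\ref{sec:four}, the groups in each pair are equal.
\end{remark}

\begin{table}[ht]
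\caption{The sixteen groups and the weights of their free generators.}\label{tab}
\renewcommand\arraystretch{1.2}
\[
\begin{array}{l|c|l|c}
\text{group}&\text{weights}&\text{obtained by}&\text{Theorem}\\ \hline
\Orth_1(2U(3)\oplus A_2)&1,1,1,1,1&\text{theta series}&\ref{th:A2}\\
\Orth_{1,1234}(2U(3)\oplus A_2)&1,2,2,2,2&\text{sign changes}&\ref{th:A2}\\
\Orth_2(2U(3)\oplus A_2)&2,2,2,2,2&\text{sign changes}&\ref{th:A2}\\
\Orth_1(2U(3)\oplus A_1)&1,1,1,1&\text{restriction}&\ref{th:3A1}\\ \hline
\Orth_1(2U(2)\oplus2A_1)&2,2,2,2,2&\text{theta series}&\ref{th:two}\\
\Orth_{1''}(2U(2)\oplus2A_1)&1,2,2,2,2&\text{square root}&\ref{th:two}\\
\Orth_{1'}(2U(2)\oplus2A_1)&1,1,1,1,1&\text{square roots}&\ref{th:two}\\
\Orth_1(2U(2)\oplus A_1)&2,2,2,2&\text{restriction}&\ref{th:two}\\
\Orth_{1''}(2U(2)\oplus A_1)&1,2,2,2&\text{square root}&\ref{th:two}\\
\Orth_{1'}(2U(2)\oplus A_1)&1,1,1,1&\text{square roots}&\ref{th:two}\\ \hline
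\Orth_1(U(4)\oplus U(2)\oplus A_1)&1,1,1,1&\text{square roots}&\ref{th:42}\\
\Orth_{1'}(U(4)\oplus U(2)\oplus A_1)&\frac12,\frac12,\frac12,\frac12&\text{square roots}&\ref{th:half}\\
\Orth_1(2U(4)\oplus A_1)&\frac12,\frac12,\frac12,\frac12&\text{square roots}&\ref{th:half}\\
\Orth_2(2U(4)\oplus A_1)&1,1,1,1&\text{sign changes}&\ref{th:Perna}\\ \hline
\Orth_2(U\oplus U(2)\oplus A_1(2))&2,2,2,2&\text{restriction}&\ref{th:last}\\
\Orth_{2'}(U\oplus U(2)\oplus A_1(2))&1,2,2,2&\text{square root}&\ref{th:last}
\end{array}
\]
\end{table}

\end{document}
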